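\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ip}[2]{\langle #1,\, #2\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{A Sparsification Dichotomy for Qubit Hamiltonians\\ of Every Locality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Hamiltonians on $n$ qubits that are nonnegative combinations of copies of a fixed positive semidefinite $r$-qubit interaction $M$. Such a Hamiltonian has up to $n^r$ terms, and a sparsifier is a reweighted subset of the terms that preserves the energy of every state up to a factor $1\pm\eps$. For every $r\ge 2$ we determine exactly which interactions admit sparsifiers with $o(n^r)$ terms. If $M$ is the tensor product of $r-1$ rank-one projectors and a non-scalar one-qubit operator, then $\Omega(n^r)$ terms can be necessary. For every other $M$, a classical randomized polynomial time algorithm finds a sparsifier with $\wt O(n^{r-1/4}/\sqrt{\eps})$ terms, for any hypergraph and any weights. For projectors of rank at least two we obtain $O(n^{r-1}/\eps^2)$ terms, which is optimal in $n$.

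This extends the classification of Khanna, Putterman and Sudan \cite{kps25} from Boolean predicates, i.e., diagonal projectors, to all qubit interactions. The proof reduces operator inequalities in dimension $2^n$ to norm bounds for random matrices of polynomial size.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the \emph{sparsification of local Hamiltonians}. There are $n$ qubits and an \emph{interaction} $M$, which is a fixed nonzero positive semidefinite (PSD) operator on $(\C^2)^{\otimes r}$. For an ordered tuple $e$ of $r$ distinct qubits, $M_e$ denotes $M$ acting on the qubits of $e$ and as the identity elsewhere. Nonnegative weights $w$ on the tuples define the Hamiltonian
\[
H_w := \sum_e w_e M_e .
\]
An \emph{$\eps$-sparsifier} of $H_w$ is given by weights $\wt w\ge 0$, supported inside the support of $w$, such that
\[
(1-\eps)H_w \preceq H_{\wt w}\preceq (1+\eps)H_w .
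\]
Its \emph{size} is the number of nonzero weights. A sparsifier has the same kernel as $H_w$, and it preserves every eigenvalue and the energy of every state up to a factor $1\pm\eps$. Size $n^r$ is trivial, so the first question to ask about an interaction is whether size $o(n^r)$ is always possible.

When $M$ is a diagonal projector this is a question about Boolean constraint satisfaction problems (CSPs). It was raised by Kogan and Krauthgamer \cite{kk15} and answered by Khanna, Putterman and Sudan \cite{kps25}: a predicate with exactly one satisfying assignment needs $\Omega(n^r)$ constraints, and every other predicate needs only $\wt O(n^{r-1}/\eps^2)$.\footnote{$\wt O(\cdot)$ hides factors polylogarithmic in $n$. Throughout, $r$ and $M$ are fixed and implied constants may depend on them.}

Much less is known when the terms do not commute. Aharonov and Zhou \cite{az19} exhibited Hamiltonians that cannot be sparsified. Basu, Brakensiek and Putterman \cite{bbp26} showed that every projector onto a product state needs $\Omega(n^r)$ terms, and constructed small sparsifiers for Pauli strings and for two classes of terms of high rank. Basu, Brakensiek, Kothari and Putterman \cite{bbkp26} then handled the two-qubit singlet projector. These results leave the question open for most interactions of low rank, such as the projectors onto the three-qubit GHZ and W states. The difficulty is that matrix concentration loses a factor of $\log 2^n=\Theta(n)$, and this can be all that there is to gain.

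Our goal is to settle the question for all qubit interactions. We show that the projectors onto product states, together with a weighted variant that already appears classically, are the only obstructions. Every other interaction admits a polynomial saving whose exponent does not depend on $r$.

\subsection{Our Results}

\begin{definition}[Exceptional interaction]\label{def:exceptional}
An $r$-qubit interaction $M$ is \emph{exceptional} if, after reordering its qubits, $M=\Lambda\otimes\phi\phi^*$, where $\phi$ is a product of $r-1$ one-qubit unit vectors and $\Lambda$ is a $2\times2$ PSD matrix that is not a multiple of the identity.
\end{definition}

\begin{theorem}[Sparsification dichotomy]\label{thm:main}
Let $M$ be an interaction on $r\ge2$ qubits.
\begin{enumerate}
\item If $M$ is exceptional, then there is an $\eps>0$ such that for every $n\ge r$ some $H_w$ with $0/1$ weights has no $\eps$-sparsifier of size less than $\frac12\lfloor n/r\rfloor^r$.
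\item If $M$ is not exceptional, then there is a classical randomized polynomial time algorithm that, given any weights $w$ and any $\eps\in(0,1)$, with high probability outputs an $\eps$-sparsifier of $H_w$ of size
\[
O\big(n^{r-1/4}\,\eps^{-1/2}\log^{1/4}n\big).
\]
\end{enumerate}
\end{theorem}

The first part is a short variation on known lower bounds \cite{bbp26,bgp25}, and the second part is our contribution. The size bound does not depend on the range of the weights. It extends to any fixed finite set of non-exceptional interactions by treating each one separately. In particular, \emph{a projector is nontrivially sparsifiable if and only if it is not the projector onto a product state}. When $M$ and all of its partial traces over one qubit have rank at least two, the proof gives the better size $O(n^{r-1/2}\eps^{-1}\log^{1/2}n)$.

For a large class of terms we obtain the optimal exponent. We call a PSD matrix \emph{balanced} if its largest eigenvalue is at most half of its trace. Every projector of rank at least two is balanced. In the next theorem the terms may all be different.

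\begin{theorem}[Balanced terms]\label{thm:balanced}
Let $H=\sum_j H_j$, where each $H_j$ is a balanced $2^r\times 2^r$ matrix acting on $r$ of the $n$ qubits. For every $\eps\in(0,1)$ there are weights $y_j\ge0$, of which $O(n^{r-1}/\eps^2)$ are nonzero, with $H\preceq\sum_j y_jH_j\preceq(1+\eps)H$. The exponent $r-1$ is best possible.
\end{theorem}

Our methods also apply to the \emph{non-redundancy} $\mathrm{NRD}(M,n)$ of \cite{bbp26}. This is the largest size of a set of tuples such that, for each $e$ in the set, some state is annihilated by all of the corresponding terms except $M_e$.

\begin{theorem}[Non-redundancy dichotomy]\label{thm:nrd}
If the range of $M$ is spanned by one product state, then $\mathrm{NRD}(M,n)=\Theta(n^r)$. Otherwise $\mathrm{NRD}(M,n)=O(n^{r-1/2})$, and $\mathrm{NRD}(M,n)=O(n^{r-1})$ if $M$ has rank at least two.
\end{theorem}

\subsection{Related Work}

\paragraph{Hamiltonian sparsification.}
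Table~\ref{tab:results} lists the upper bounds known for worst-case hypergraphs. On the classes that they cover, the nearly linear bounds of \cite{bbp26,bbkp26} are much smaller than our general bound. The closest earlier classification is the one in \cite{bbp26}, which determines the non-redundancy of all two-qubit interactions. Theorem~\ref{thm:nrd} shows that the obstruction found there is the only cause of maximal non-redundancy for every $r$. Kothari \cite{kot26} studied Kikuchi graphs of random hypergraphs. General results on sums of PSD matrices \cite{bss12,dhs16,bklm26} depend on the dimension or on its logarithm, which here are $2^n$ and $n$.

\begin{table}[ht]
\centering
\begin{tabular}{|c|l|c|}
\hline
\textbf{Reference} & \textbf{Terms} & \textbf{Size}\\ \hline\hline
\cite{kps25} & diagonal projectors of rank at least $2$ & $\wt O(n^{r-1})$\\ \hline
\cite{bbp26} & identity plus a Pauli string & $\wt O(n)$\\ \hline
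\cite{bbp26} & random, of rank more than $2^{r-1}$ & $\wt O(n)$\\ \hline
\cite{bbp26} & rank at least $2^r-1$ & $\wt O(n^2)$\\ \hline
\cite{bbkp26} & singlet projector ($r=2$) & $\wt O(n)$\\ \hline
Theorem~\ref{thm:balanced} & all projectors of rank at least $2$ & $O(n^{r-1})$\\ \hline
Theorem~\ref{thm:main} & every non-exceptional interaction & $\wt O(n^{r-1/4})$\\ \hline
\end{tabular}
\caption{Sparsifier sizes for $r$-local Hamiltonians, for constant $r$ and $\eps$.}
\label{tab:results}
\end{table}

\paragraph{CSP sparsification.}
The classification of \cite{kps25}, like the analogous result for kernels \cite{cjp20}, represents a predicate by polynomials of degree $r-1$. Lemma~\ref{lem:face} below is an operator version of that idea. Brakensiek and Guruswami \cite{bg25} proved that non-redundancy governs the sparsifiability of unweighted CSPs. This fails for real-valued predicates, as shown by Brakensiek, Guruswami and Putterman \cite{bgp25}, who classified random instances of valued CSPs. Their example $\mathrm{diag}(0,1)\otimes\mathrm{diag}(1,2)$ is the reason that Definition~\ref{def:exceptional} allows $\Lambda$ to have rank two. For diagonal $M$, Theorem~\ref{thm:main} is a worst-case dichotomy for Boolean valued CSPs, which to our knowledge is also new.

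\subsection{Organization}

Section~\ref{sec:overview} outlines the proof and Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:structure} contains the algebraic facts about qubit interactions, and Section~\ref{sec:signs} the probabilistic facts about hypergraphs. Sections~\ref{sec:robust} and~\ref{sec:general} combine them into one round of sparsification. Section~\ref{sec:main} derives the three theorems above.

\section{Technical Overview}\label{sec:overview}

We use the familiar scheme of repeated random halving, as in \cite{tal90}. In each round we set aside a small set $F$ of tuples, which we call a \emph{guard}, and multiply every other weight by $1+g_e$ for independent random signs $g_e$. We must show that $\sum_{e\notin F}g_ew_eM_e$ is small compared with $H_w$. We may assume that the hypergraph is $r$-partite.

\paragraph{Low-degree square roots.}
Every projector of rank at least two can be written as $A^*A$, where $A$ is a sum of operators that each ignore one of the $r$ qubits. Hence, for every state $\xi$, the vector-valued function $f_e=A_e\xi$ is a sum of functions that each ignore one coordinate of $e$. Scalar functions of this kind form a space of dimension at most $rn^{r-1}$, and an inequality between quadratic forms on this space holds automatically for vector-valued functions. This is the idea behind Theorem~\ref{thm:balanced}.

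\paragraph{Unequal eigenvalues.}
If $M$ is not balanced, we apply the above to the projector onto its range. The energy of a term becomes $\ip{f_e}{Z_ef_e}$ for a local operator $Z$. Diagonalizing the Pauli components of $Z$ leaves a union bound over $2^n$ sign patterns, which we cannot afford. We therefore split $f$ into its $r$ averages along the coordinate directions and a remainder. On a dense hypergraph these averages are nearly orthogonal, so the remainder has tiny leverage scores and can pay for the union bound. When averages in two different directions are paired, the Pauli operators can be absorbed into them and no union bound is needed.

\paragraph{Hubs.}
What is left pairs an average with itself. Write a tuple as $(u,T)$, where $u$ is the averaged coordinate. We compare it with a second tuple $(o,T)$, and call $o$ a \emph{hub}. The difference of the two terms always contains the singlet projector $L_{uo}$. For fixed $u$ and $o$, the singlet component of the state is penalized by the partial trace of $M$, on every $T$ that extends both $u$ and $o$. The projector onto the range of this partial trace has a low-degree square root of its own, and this again reduces the problem to a random matrix of polynomial size.

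\paragraph{Rank one.}
The square root above is not available for a rank-one projector, so here we introduce the hub first. This leaves a partial trace of rank two on $r-1$ qubits, to which the previous argument applies. Passing to pairs $(u,o)$ squares the density of the hypergraph, and this turns the saving $n^{1/2}$ into $n^{1/4}$.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Conventions.}
We assume $n\ge3$. An event holds \emph{with high probability} (w.h.p.) if it has probability at least $1-n^{-c}$ for a constant $c$ that may be chosen in advance. Constants hidden by $O(\cdot)$ and $\lesssim$ depend only on $r$, $M$ and $c$. We take union bounds over polynomially many events without comment.

\paragraph{Operators.}
A \emph{Pauli string} is a tensor product of Pauli matrices and $2\times 2$ identities, and its \emph{weight} is the number of non-identity factors. We write $\tr_iM$ for the partial trace over the $i$-th qubit. For any operator $Z$ on $s$ qubits, $Z_e$ is its copy on the $s$-tuple $e$. Some of our operators also involve an auxiliary space $\C^q$ of constant dimension, and all copies then share that space. An interaction on $s\ge2$ qubits is \emph{robust} if it and all of its partial traces over one qubit have rank at least two. A unit vector on $s\ge2$ qubits is \emph{genuinely entangled} if it is not a product across any bipartition of the qubits.

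\paragraph{Partite weights.}
Let $V_1,\dots,V_s$ be disjoint subsets of the $n$ qubits. Weights $w\ge0$ on $V_1\times\dots\times V_s$ are called \emph{partite}, and $E$ denotes their support. An \emph{$i$-line} is a maximal set of tuples that agree outside coordinate $i$. There are at most $n^{s-1}$ lines in each direction. The weights are \emph{$D$-spread} if $w_e\le w(\lambda)/D$ for every line $\lambda$ and every $e\in\lambda$, where $w(\lambda)$ is the total weight of $\lambda$. A \emph{face function} on a set of tuples is a sum of functions that each ignore at least one coordinate. For $s=1$ the face functions are the constants.

\paragraph{Leverage.}
For a function $f$ on a finite set with positive weights $w$, taking values in a Hilbert space, let $\|f\|^2:=\sum_ew_e\|f_e\|^2$. Orthogonal projections and operator norms refer to this norm. A linear operator $X$ on real functions acts on vector-valued functions coordinatewise, with the same operator norm. Its \emph{leverage} $\ell_X(e)$ is the squared length of row $e$ of the matrix of $X$ in the orthonormal basis $\{w_e^{-1/2}\mathbf 1_e\}$. Thus $\sum_e\ell_X(e)=\|X\|_F^2$, which for an orthogonal projection equals its rank.

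\paragraph{Guards.}
In Sections~\ref{sec:signs}--\ref{sec:general} we fix a parameter $\rho\in[1/n,1]$ and set
\[
\tau:=\frac1{\rho n},\qquad \theta:=\sqrt{\tau\log n}.
\]
Note that $\tau\le 1$ and $\tau\le\theta$. The letter $g$ always denotes independent uniform signs. A set $F$ of tuples is a \emph{guard} for $(M,w)$ if, for each fixed choice of coefficients $a_e\in[-1,1]$ that vanish on $F$, w.h.p.
\begin{equation}\label{eq:guard}
\Big|\sum_e g_ea_ew_e\ip{\xi}{M_e\xi}\Big|\lesssim\theta\,\ip{\xi}{H_w\xi}\qquad\text{for all }\xi\in(\C^2)^{\otimes n}.
\end{equation}

\paragraph{Known results.}
Our upper bounds use the following three facts.

\begin{fact}[\cite{dhs16}, extending \cite{bss12}]\label{fact:dhs}
For real PSD $d\times d$ matrices $G_j$ with sum $G$, and $\eps\in(0,1)$, there are $y_j\ge0$, of which $O(d/\eps^2)$ are nonzero, with $G\preceq\sum_jy_jG_j\preceq(1+\eps)G$.
\end{fact}

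The same holds for complex PSD matrices, viewed as real matrices of dimension $2d$.

\begin{fact}[Theorem 4.1.1 of \cite{tro15}]\label{fact:khintchine}
If $d\times d$ matrices $G_e$ satisfy $\|\sum_eG_eG_e^*\|\le v$ and $\|\sum_eG_e^*G_e\|\le v$, then $\E\|\sum_eg_eG_e\|\le\sqrt{2v\log(2d)}$.
\end{fact}

\begin{fact}[Theorem 6.10 of \cite{blm13}]\label{fact:convex}
If $\Phi$ is convex and $\gamma$-Lipschitz in the Euclidean norm, then $\Pr[\Phi(g)>\E\Phi(g)+\gamma\sqrt{8t}\,]\le \exp(-t)$ for all $t>0$.
\end{fact}

\section{Structure of Qubit Interactions}\label{sec:structure}

This section proves three algebraic lemmas. The first supplies the low-degree square roots. A \emph{face operator} on $s$ qubits is a map $A:(\C^2)^{\otimes s}\to(\C^2)^{\otimes s}\otimes\C^q$ of the form $A=\sum_\sigma\sigma\otimes c_\sigma$, where $c_\sigma\in\C^q$ and $\sigma$ ranges over Pauli strings of weight less than $s$. For such an $A$ and any vector $\xi$, the map $e\mapsto A_e\xi$ is a face function. Our construction uses the spin flip, which is familiar from the study of concurrence \cite{woo98}.

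\begin{lemma}[Face factorization]\label{lem:face}
Every balanced PSD operator on $s\ge1$ qubits equals $A^*A$ for a face operator $A$ with $q\le4^s$.
\end{lemma}

\begin{proof}
First consider a projector $b_1b_1^*+b_2b_2^*$ with $b_1,b_2$ orthonormal. Let
\[
J:=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad B:=\ov{b_1}\,b_2^*-\ov{b_2}\,b_1^*,\qquad A:=J^{\otimes s}B .
\]
Since $J$ is unitary and $\ov{b_1},\ov{b_2}$ are orthonormal, $A^*A=B^*B=b_1b_1^*+b_2b_2^*$. The product of each of the three Pauli matrices with $J$ is a symmetric matrix. Hence $\sigma J^{\otimes s}$ is symmetric for every Pauli string $\sigma$ of weight $s$. As $B^\top=-B$, we get $\tr(\sigma A)=\tr(\sigma J^{\otimes s}B)=0$. So no string of weight $s$ appears in the Pauli expansion of $A$.

In general, the zero operator is trivial, so we may scale the operator to have trace $2$. Its vector of eigenvalues then lies in the polytope $\{x\in[0,1]^{2^s}:\sum_ix_i=2\}$, whose vertices are the $0/1$ vectors with two ones. So the operator is a convex combination of at most $4^s$ projectors of rank two. Stack their face operators, multiplied by the square roots of the coefficients.
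\end{proof}

Next we compare two terms that differ in one qubit. Let $S_{uo}$ swap the qubits $u$ and $o$, and let $L_{uo}:=(I-S_{uo})/2$ be the projector onto their singlet state. We set $L_{uu}:=0$. In \cite{bbp26}, two overlapping two-qubit terms are shown to force their common ground states to be invariant under a swap. Inequality \eqref{eq:swapc} is a quantitative version of this for any locality.

\begin{lemma}[Swapping one qubit]\label{lem:swap}
Let $u\ne o$ be qubits outside an $(s-1)$-tuple $T$, and write $L=L_{uo}$. Let $Z$ be any operator on $s\ge 1$ qubits and the auxiliary space, let $M$ be PSD on $s$ qubits, and let $N:=\tr_1M$. Then
\begin{align}
Z_{uT}-Z_{oT}&=2LZ_{uT}-2Z_{oT}L,\label{eq:swapa}\\
M_{uT}-M_{oT}&=-2LM_{oT}-2M_{oT}L+2LN_T,\label{eq:swapb}\\
LN_T&\preceq M_{uT}+M_{oT}.\label{eq:swapc}
\end{align}
Moreover, if $\Pi$ projects onto the range of $N$, then the range of $M$ lies in the range of $I\otimes\Pi$.
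\end{lemma}

\begin{proof}
Let $S=I-2L$ be the swap. Equation \eqref{eq:swapa} is the identity $SZ_{uT}=Z_{oT}S$. The singlet has maximally mixed marginals, so $LX_oL=\frac12\tr(X)L$ for every one-qubit operator $X$, and hence $2LM_{oT}L=LN_T$. Expanding $M_{uT}=SM_{oT}S$ now gives \eqref{eq:swapb}. Next, $2M_{oT}^{1/2}L=M_{oT}^{1/2}-SM_{uT}^{1/2}$. Therefore $2LN_T=4LM_{oT}L\preceq2M_{oT}+2M_{uT}$, which is \eqref{eq:swapc}. Finally, $\tr(M(I\otimes(I-\Pi)))=\tr(N(I-\Pi))=0$, and two PSD matrices whose product has trace zero have orthogonal ranges.
\end{proof}

The last lemma lists the cases that we need to treat.

\begin{lemma}[Non-exceptional interactions]\label{lem:cases}
Let $M$ be an interaction on $r\ge2$ qubits that is neither exceptional nor balanced. Then, after reordering qubits, $M=M_0\otimes M'$, where $M_0$ is PSD on $r-s\ge0$ qubits and $M'$ is an interaction on $s\ge2$ qubits that is either robust or the projector onto a genuinely entangled vector.
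\end{lemma}

\begin{proof}
If $M$ is robust, take $M'=M$. Otherwise $M$ or one of its partial traces has rank one. If $M$ has rank one, then it is a multiple of $\phi\phi^*$ for a unit vector $\phi$, and $\phi$ is not a product of one-qubit vectors because $M$ is not exceptional. If instead, say, $\tr_1M$ has rank one, then the last claim of Lemma~\ref{lem:swap} gives $M=\Lambda\otimes\phi\phi^*$ for a unit vector $\phi$ on $r-1$ qubits. Again $\phi$ is not a product of one-qubit vectors, since otherwise $M$ would be balanced (for scalar $\Lambda$) or exceptional (for non-scalar $\Lambda$). In both cases, write $\phi$ as a tensor product with as many factors as possible. Some factor involves at least two qubits and is genuinely entangled. Let $M'$ project onto it.
\end{proof}

\section{Random Signs on Spread Hypergraphs}\label{sec:signs}

This section develops the probabilistic tools, ending with the comparison of a tuple with its hubs (Lemma~\ref{lem:hub}). We first show that any weights become spread after a few of them are lowered. This is an instance of the coherence-reducing reweighting of \cite{clm15}.

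\begin{lemma}[Spreading]\label{lem:spread}
For any $s$-partite weights $w$ and any $D\ge1$, one can compute $D$-spread weights $0\le w'\le w$ that differ from $w$ on at most $2sDn^{s-1}$ tuples.
\end{lemma}

\begin{proof}
Let $w'$ maximize $\sum_ew'_e$ over all $D$-spread $w'$ with $0\le w'\le w$. This is a linear program. Call $e$ \emph{changed} if $w'_e<w_e$. Raising $w'_e$ only relaxes the constraints of other tuples, so every changed $e$ satisfies $w'_e=w'(\lambda)/D$ for some line $\lambda\ni e$. At most $D$ tuples of positive weight on $\lambda$ can satisfy this equality. So at most $sDn^{s-1}$ changed tuples have $w'_e>0$.

Now take the set of changed tuples with $w'_e=0$. As long as some line contains at least one but fewer than $D$ members of the set, delete those members. This deletes at most $sDn^{s-1}$ tuples. The indicator of what remains is $D$-spread. The $D$-spread weights form a convex cone, so if anything remained we could add a small multiple of this indicator to $w'$, contradicting maximality.
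\end{proof}

Since $H_{w'}\preceq H_w$, a guard for $(M,w')$ together with the changed tuples is a guard for $(M,w)$.

Let $P_i$ be the orthogonal projection of $\R^E$ onto the functions that ignore coordinate $i$, so that $P_i$ takes weighted averages along $i$-lines. Let $Q$ be the orthogonal projection onto the face functions. For spread weights, $Q$ is close to the sum of the $P_i$.

\begin{lemma}[Near orthogonality]\label{lem:remainder}
Let $w$ be $D$-spread and let $R:=Q-\sum_{i=1}^sP_i$. Then $\ell_{P_i}(e)\le1/D$ for all $i$ and $e$, $\|R\|\le s$, and $\sum_e\ell_R(e)\le s^2n^{s-1}/D$.
\end{lemma}

\begin{proof}
In the orthonormal basis, the $(e,e')$ entry of $P_i$ is $\sqrt{w_ew_{e'}}/w(\lambda)$ if $e$ and $e'$ lie on a common $i$-line $\lambda$, and is zero otherwise. Thus $\ell_{P_i}(e)=(P_i)_{ee}\le1/D$. The bound on $\|R\|$ follows from $0\preceq\sum_iP_i\preceq sQ$. Two lines in different directions share at most one tuple, so for $i\ne j$,
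\[
\tr(P_iP_j)=\sum_e(P_i)_{ee}(P_j)_{ee}\le\frac{\tr P_i}{D}\le\frac{n^{s-1}}D .
\]
Finally, $QP_i=P_i$ and $\tr Q\le\sum_i\tr P_i$, which gives
\[
\|R\|_F^2=\tr Q-\sum_i\tr P_i+\sum_{i\ne j}\tr(P_iP_j)\le\frac{s^2n^{s-1}}D.\qedhere
\]
\end{proof}

In the next lemma the tail is governed by the \emph{smaller} of the two leverage bounds. This is what will pay for a union bound over $2^n$ events.

\begin{lemma}[Random bilinear forms]\label{lem:bilinear}
Let $X,Y$ be operators of norm $O(1)$ on real functions on a weighted set of size $n^{O(1)}$. Let $a_e$ be reals with $|a_e|\le2$, let $\tau_1\le\tau$, and suppose that $\ell_X(e)\le\tau_1$ and $\ell_Y(e)\le\tau$ whenever $a_e\ne0$. Then with probability at least $1-\exp(-t)$, all vector-valued functions $f,h$ satisfy
\[
\Big|\sum_eg_ea_ew_e\ip{(Xf)_e}{(Yh)_e}\Big|\lesssim\big(\theta+\sqrt{\tau_1t}\big)\,\|f\|\,\|h\| .
\]
\end{lemma}

\begin{proof}
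Let $x_e,y_e$ be the rows of $X,Y$ in the orthonormal basis. The form has matrix $G\otimes I$, where $G:=\sum_eg_ea_ex_ey_e^\top$, so it suffices to bound $\|G\|$. We have $\sum_ea_e^2\|y_e\|^2x_ex_e^\top\preceq4\tau X^\top X$, and likewise with $X$ and $Y$ exchanged. Fact~\ref{fact:khintchine} gives $\E\|G\|\lesssim\theta$. For unit vectors $p,p'$,
\[
\sum_ea_e^2\ip{x_e}{p}^2\ip{y_e}{p'}^2\le4\tau_1\|Y\|^2 .
\]
Hence $\|G\|$ is a convex $O(\sqrt{\tau_1})$-Lipschitz function of $g$, and Fact~\ref{fact:convex} completes the proof.
\end{proof}

\paragraph{Hubs.}
Let $s\ge2$. We describe the construction in direction $1$, and the other directions are symmetric. Write tuples as $(u,T)$ with $u\in V_1$. For $(u,T)\in E$ let $\pi_{uT}:=w_{uT}/\sum_vw_{vT}$. A \emph{triple} is any $(u,o,T)$ with $(u,T),(o,T)\in E$, where $u=o$ is allowed. Its weight is $w_{uoT}:=w_{uT}\pi_{oT}=w_{oT}\pi_{uT}$, so that
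\begin{equation}\label{eq:marginals}
\sum_ow_{uoT}=w_{uT},\qquad\sum_uw_{uoT}=w_{oT}.
\end{equation}
Norms of functions on triples refer to these weights. A function $k$ on triples is \emph{admissible} if $T\mapsto k_{uoT}$ is a face function for each fixed pair $(u,o)$.

\begin{lemma}[Comparison with hubs]\label{lem:hub}
Let $w$ be $D$-spread with $D\ge1/\tau$, and let $\cB$ be any set of triples. One can compute a set $F\subseteq E$ of size at most $2(|\cB|+sn^s/\tau)/D$ with the following property. For every $a\in[-1,1]^E$ vanishing on $F$ there are coefficients $b_{uoT}\in[-2,2]$, which do not depend on $g$ and vanish on $\cB$ and when $u=o$, such that the linear functional
\[
\cS[y]:=\sum_{(u,o,T)}g_{uT}\,b_{uoT}\,w_{uoT}\,y_{uoT}
\]
satisfies both of the following w.h.p.
\begin{enumerate}
\item For all $z:E\to\C$, \quad $\big|\sum_eg_ea_ew_ez_e-\cS[z_{uT}-z_{oT}]\big|\lesssim\theta\sum_ew_e|z_e|$.
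\item For all vector-valued functions $h,k$ on triples such that $h$ ignores $u$ and $k$ is admissible,
\[
\big|\cS[\ip{h_{uoT}}{k_{uoT}}]\big|\lesssim\theta\,(\|h\|^2+\|k\|^2).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $o$ and consider real functions on the triples with hub $o$, weighted by $w_{uoT}$. Let $X_o$ project orthogonally onto the functions that ignore $u$, and $Y_o$ onto the admissible functions. By \eqref{eq:marginals}, the leverage of $X_o$ at $(u,o,T)$ is $w_{uoT}/w_{oT}=\pi_{uT}\le\tau$. The rank of $Y_o$ is at most $n\cdot(s-1)n^{s-2}$.

Call a triple \emph{bad} if it lies in $\cB$, or $u=o$, or the leverage of $Y_o$ at it exceeds $\tau$. Call it \emph{good} otherwise. There are at most $|\cB|+n^s+(s-1)n^s/\tau\le|\cB|+sn^s/\tau$ bad triples. Let $\kappa_{uT}$ be the sum of $\pi_{oT}$ over the $o$ for which $(u,o,T)$ is good, and let $F:=\{(u,T)\in E:\kappa_{uT}<1/2\}$. Since $\pi_{oT}\le1/D$, each $(u,T)\in F$ gives more than $D/2$ bad triples $(u,o,T)$. This proves the bound on $|F|$.

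Set $b_{uoT}:=a_{uT}/\kappa_{uT}$ if the triple is good and $(u,T)\notin F$, and $b_{uoT}:=0$ otherwise. Then $\sum_ob_{uoT}w_{uoT}=a_{uT}w_{uT}$, and so
\[
\sum_eg_ea_ew_ez_e-\cS[z_{uT}-z_{oT}]=\sum_{(o,T)\in E}w_{oT}z_{oT}\sum_ug_{uT}b_{uoT}\pi_{uT}.
\]
We have $\sum_u(b_{uoT}\pi_{uT})^2\le4/D\le4\tau$. By Hoeffding's inequality every inner sum is $O(\theta)$ w.h.p., which proves the first claim.

For fixed $o$, distinct triples carry distinct signs $g_{uT}$. Apply Lemma~\ref{lem:bilinear} to $X_o$ and $Y_o$ with $\tau_1=\tau$ and $t=O(\log n)$. The restrictions of $h$ and $k$ to the triples with hub $o$ are fixed by $X_o$ and $Y_o$ respectively. Bounding the product of their norms by the sum of the squares and summing over $o$ proves the second claim.
\end{proof}

Since $\cS$ has real coefficients, the order of $h$ and $k$ in the second claim is immaterial. The admissible function that we use most is the following one.

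\begin{lemma}[Singlet components]\label{lem:singlet}
Let $M$ be an $s$-qubit interaction such that $N=\tr_1M$ has rank at least two. Let $\Pi$ project onto the range of $N$, and use Lemma~\ref{lem:face} to write $\Pi=C^*C$ for a face operator $C$. For every $\xi$, the function $k_{uoT}:=C_TL_{uo}\xi$ is admissible and $\|k\|^2\lesssim\ip{\xi}{H_w\xi}$.
\end{lemma}

\begin{proof}
Admissibility holds because $C$ is a face operator. Since $\Pi\preceq O(1)\cdot N$, inequality \eqref{eq:swapc} gives $\|k_{uoT}\|^2=\ip{\xi}{L_{uo}\Pi_T\xi}\lesssim\ip{\xi}{(M_{uT}+M_{oT})\xi}$. Now sum using \eqref{eq:marginals}.
\end{proof}

\section{Guards for Robust Interactions}\label{sec:robust}

We now combine the tools above. The following theorem is the central step of the paper.

\begin{theorem}[Guards for robust interactions]\label{thm:robust}
Let $M$ be a robust interaction on $s$ qubits. For any partite weights $w$, one can compute a guard for $(M,w)$ of size $O(n^s\rho^{1/2})$.
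\end{theorem}

\begin{proof}
\textbf{The guard.} Let $D:=n\rho^{1/2}$. Then $D\ge1/\tau$ and $Dn^{s-1}=n^s/(\tau D)=n^s\rho^{1/2}$. By Lemma~\ref{lem:spread} and the remark after it, we may assume that $w$ is $D$-spread. Let $F$ consist of the tuples with $\ell_R(e)>\tau/n$, together with the sets given by Lemma~\ref{lem:hub} with $\cB=\emptyset$ in each of the $s$ directions. By Lemmas~\ref{lem:remainder} and~\ref{lem:hub}, $|F|\lesssim n^s/(\tau D)$. Fix coefficients $a$ that vanish on $F$. None of the high probability events used below depends on the state, so we also fix $\xi$ and write $\cE:=\ip{\xi}{H_w\xi}$.

\textbf{Decomposition.} By Lemma~\ref{lem:face}, the projector onto the range of $M$ equals $A^*A$ for a face operator $A$. Let $Z:=AMA^*$, so that $Z$ is Hermitian and $M=A^*ZA$. The function $f_e:=A_e\xi$ is a face function. Hence $f=Qf=\sum_iP_if+Rf$. Also $\|f\|^2\lesssim\cE$, because $A^*A\preceq O(1)\cdot M$. The sum in \eqref{eq:guard} is therefore the sum, over $X,Y\in\{P_1,\dots,P_s,R\}$, of
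\[
\Gamma(X,Y):=\sum_eg_ea_ew_e\ip{(Xf)_e}{Z_e(Yf)_e}.
\]
We show that each of these is $O(\theta\cE)$. Since $\Gamma(Y,X)=\ov{\Gamma(X,Y)}$, there are three cases. The operator $Z$ is a sum of $4^s$ operators $\sigma^1\otimes\dots\otimes\sigma^s\otimes K$, where each $\sigma^i$ is a Pauli matrix or the identity and $K$ acts on the auxiliary space with norm $O(1)$. In the first two cases we treat one such summand at a time.

\textbf{Case 1: $X=P_i$ and $Y=P_j$ with $i\ne j$.} The inner product at $e$ equals $\ip{f'_e}{f''_e}$, where
\[
f'_e:=\sigma^j_{e_j}(P_if)_e,\qquad f''_e:=K\prod_{l\ne j}\sigma^l_{e_l}\,(P_jf)_e .
\]
The function $f'$ ignores coordinate $i$ and $f''$ ignores coordinate $j$. So $f'=P_if'$ and $f''=P_jf''$, and both have norm $O(\|f\|)$. The leverages of $P_i$ and $P_j$ are at most $1/D\le\tau$. Lemma~\ref{lem:bilinear} with $\tau_1=\tau$ and $t=O(\log n)$ gives the bound $O(\theta\cE)$.

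\textbf{Case 2: $X=R$.} The operators $\sigma^i_v$, for $i\le s$ and $v\in V_i$, are commuting Hermitian involutions because the sets $V_i$ are disjoint. Let $\Xi_x$ be their joint spectral projections, indexed by the at most $2^n$ assignments $x$ of signs to $\bigcup_i V_i$. With $x_e:=\prod_ix_{e_i}$, the contribution of the summand is
\[
\sum_x\ \sum_eg_e\,(a_ex_e)\,w_e\ip{(R\,\Xi_xf)_e}{(Y\,\Xi_xKf)_e}.
\]
Here we used that $R$ and $Y$ act only on the index $e$, so they commute with $\Xi_x$ and $K$. Outside $F$ we have $\ell_R\le\tau/n$ and $\ell_Y\le\tau$. Apply Lemma~\ref{lem:bilinear} for every $x$, with coefficients $a_ex_e$, with $\tau_1=\tau/n$ and with $t=n+O(\log n)$. By a union bound, w.h.p.\ all of these applications succeed. The contribution is then at most $O(\theta)\sum_x\|\Xi_xf\|\,\|\Xi_xKf\|\lesssim\theta\|f\|^2\lesssim\theta\cE$, by Cauchy--Schwarz.

\textbf{Case 3: $X=Y=P_i$.} By symmetry let $i=1$. The value of $P_1f$ at $(u,T)$ is
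\[
\eta_T:=B_T\xi,\qquad\text{where } B_T:=\sum_v\pi_{vT}A_{vT}\text{ and }\|B_T\|\le1 .
\]
Let $z_{uT}:=\ip{\eta_T}{Z_{uT}\eta_T}$. Then $\sum_ew_e|z_e|\lesssim\|P_1f\|^2\lesssim\cE$. By the first claim of Lemma~\ref{lem:hub}, it remains to bound $\cS[z_{uT}-z_{oT}]$, and only triples with $u\ne o$ contribute. By \eqref{eq:swapa},
\[
z_{uT}-z_{oT}=2\ip{L_{uo}\eta_T}{Z_{uT}\eta_T}-2\,\ov{\ip{L_{uo}\eta_T}{Z_{oT}\eta_T}} .
\]
Expand $Z=\sum_\sigma\sigma\otimes Z^\sigma$ in the Pauli basis of its first qubit only. It suffices to bound $\cS$ applied to
\begin{equation}\label{eq:diag}
\ip{\sigma_pL_{uo}\eta_T}{Z^\sigma_T\eta_T},
\end{equation}
where $\sigma$ is fixed and $p$ stands for $u$ throughout or for $o$ throughout.

Since $M$ is robust, Lemma~\ref{lem:singlet} applies. Let $\Pi$, $C$ and $k$ be as in that lemma. The last claim of Lemma~\ref{lem:swap} gives $A=A(I\otimes\Pi)$, and $\sigma_p$ commutes with $C_T$. Hence, for every $v$,
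\[
A_{vT}\,\sigma_pL_{uo}\xi=A_{vT}C_T^*\,\sigma_pk_{uoT}.
\]
Moreover, $\sigma_pL_{uo}$ commutes with $A_{vT}$ unless $v\in\{u,o\}$. Averaging over $v$ with the weights $\pi_{vT}$ yields
\[
\sigma_pL_{uo}\eta_T=B_TC_T^*\,\sigma_pk_{uoT}+\delta_{uoT},\qquad
\delta_{uoT}:=\sum_{v\in\{u,o\}}\pi_{vT}\big(\sigma_pL_{uo}f_{vT}-A_{vT}C_T^*\sigma_pk_{uoT}\big).
\]
So \eqref{eq:diag} equals
\[
\ip{\sigma_pk_{uoT}}{C_TB_T^*Z^\sigma_T\eta_T}+\ip{\delta_{uoT}}{Z_T^\sigma\eta_T}.
\]
In the first inner product, the left entry is admissible and has squared norm $\|k\|^2\lesssim\cE$. The right entry depends only on $T$ and has squared norm $O(\|P_1f\|^2)\lesssim\cE$. By the second claim of Lemma~\ref{lem:hub}, this inner product contributes $O(\theta\cE)$. For the second one,
\[
\|\delta_{uoT}\|\le\frac{\|f_{uT}\|+\|f_{oT}\|+2\|k_{uoT}\|}{D}.
\]
By Cauchy--Schwarz and \eqref{eq:marginals} it contributes $O(\cE/D)$ for every choice of signs, and $1/D\le\tau\le\theta$.
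\end{proof}

\section{Guards for General Interactions}\label{sec:general}

In this section we extend Theorem~\ref{thm:robust} to the remaining cases of Lemma~\ref{lem:cases}.

\begin{theorem}[Guards for general interactions]\label{thm:general}
Let $M$ be an interaction on $r\ge 2$ qubits that is neither exceptional nor balanced. For any partite weights $w$, one can compute a guard for $(M,w)$ of size $O(n^r\rho^{1/4})$.
\end{theorem}

We first treat projectors of rank one and then tensor products.

\subsection{Entangled States (Reduction to Robust Interactions)}

\begin{lemma}[Guards in rank one]\label{lem:rankone}
Let $M$ project onto a genuinely entangled vector on $s\ge2$ qubits. For any partite weights $w$, one can compute a guard for $(M,w)$ of size $O(n^s\rho^{1/4})$.
\end{lemma}

\begin{proof}
Let $D:=n\rho^{1/4}\ge1/\tau$. By Lemma~\ref{lem:spread} we may assume that $w$ is $D$-spread, at a cost of $O(n^s\rho^{1/4})$ tuples. Below we define a set $\cB$ of $O(n^{s+1}\rho^{1/2})$ triples that does not depend on $a$, $g$ or $\xi$. Let $F$ be the set given by Lemma~\ref{lem:hub} for this $\cB$. Since $n^s/\tau=n^{s+1}\rho$, we have $|F|\lesssim n^{s+1}\rho^{1/2}/D=n^s\rho^{1/4}$.

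Fix $a$ vanishing on $F$, and let $b$ and $\cS$ be as in Lemma~\ref{lem:hub}. As before, the events used below do not depend on $\xi$. Write $z_e:=\ip{\xi}{M_e\xi}$ and $\cE:=\sum_ew_ez_e$. By the first claim of Lemma~\ref{lem:hub} it suffices to show that $|\cS[z_{uT}-z_{oT}]|\lesssim\theta\cE$.

The operator $N=\tr_1M$ has rank two. Let $\Pi$, $C$ and $k$ be as in Lemma~\ref{lem:singlet}. Using \eqref{eq:swapb} and $M_{oT}=\Pi_TM_{oT}$,
\[
z_{uT}-z_{oT}=-4\,\mathrm{Re}\ip{C_TM_{oT}\xi}{k_{uoT}}+2y_{uoT},\qquad y_{uoT}:=\ip{L_{uo}\xi}{N_TL_{uo}\xi}.
\]
The function $C_TM_{oT}\xi$ ignores $u$ and has squared norm $\cE$. So the first term contributes $O(\theta\cE)$, by the second claim of Lemma~\ref{lem:hub}. By \eqref{eq:swapc} and \eqref{eq:marginals},
\begin{equation}\label{eq:ybound}
0\le y_{uoT}\le z_{uT}+z_{oT},\qquad\sum_{(u,o,T)}w_{uoT}(z_{uT}+z_{oT})=2\cE .
\end{equation}
It remains to choose $\cB$ so that $|\cS[y]|\lesssim\theta\cE$ w.h.p.

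\textbf{The case $s\ge3$.} The partial trace of $N$ over qubit $j$ is the partial trace of $M$ over qubits $1$ and $j$. It has rank at least two by genuine entanglement. So $N$ is a robust interaction on $s-1$ qubits. For each pair $u\ne o$, Theorem~\ref{thm:robust} gives a guard $F_{uo}$ of size $O(n^{s-1}\rho^{1/2})$ for $N$ with the weights $T\mapsto w_{uoT}$. Let $\cB:=\{(u,o,T):T\in F_{uo}\}$, which has the required size. For fixed $(u,o)$ the signs $g_{uT}$ are independent, and the coefficients $b_{uoT}/2$ lie in $[-1,1]$ and vanish on $F_{uo}$. Applying \eqref{eq:guard} to the vector $L_{uo}\xi$ gives, w.h.p.,
\[
\Big|\sum_Tg_{uT}b_{uoT}w_{uoT}y_{uoT}\Big|\lesssim\theta\sum_Tw_{uoT}y_{uoT}.
\]
Summing over $(u,o)$ and using \eqref{eq:ybound} finishes this case.

\textbf{The case $s=2$.} Now $T$ is a single qubit $v\in V_2$, and we use a second hub. For each $o$ consider the weights $w^o_{uv}:=w_{uov}$ on $V_1\times V_2$. Lemma~\ref{lem:spread} lowers them to $n\rho^{1/2}$-spread weights $\hat w^o$. Let $F_o$ consist of the changed pairs and of the set given by Lemma~\ref{lem:hub} for $\hat w^o$, in direction $2$ and with the empty set of triples. Then $|F_o|\lesssim n^2\rho^{1/2}$, so $\cB:=\{(u,o,v):(u,v)\in F_o\}$ has the required size.

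Fix $o$, and let $\cE_o:=\sum_{u,v}w^o_{uv}(z_{uv}+z_{ov})$. The coefficients $b_{uov}/2$ vanish on $F_o$, so the part of $\cS[y]$ with hub $o$ is $\sum_{u,v}g_{uv}b_{uov}\hat w^o_{uv}y_{uov}$. We apply Lemma~\ref{lem:hub} to it, for $\hat w^o$ in direction $2$. Denote the new triples by $(v,o',u)$ and the new functional by $\cS'$. By the first claim of that lemma and \eqref{eq:ybound}, this part equals $2\cS'[y_{uov}-y_{uoo'}]$ up to an error $O(\theta\cE_o)$. The projector $L_{uo}$ commutes with all operators on $V_2$, so \eqref{eq:swapa} for the one-qubit operator $N$ gives
\[
y_{uov}-y_{uoo'}=2\ip{N_vL_{vo'}\xi}{L_{uo}\xi}-2\ip{L_{uo}\xi}{N_{o'}L_{vo'}\xi}.
\]
The vector $L_{uo}\xi$ ignores $v$. The vectors $N_vL_{vo'}\xi$ and $N_{o'}L_{vo'}\xi$ ignore $u$, so they are admissible. Both partial traces of $M$ are invertible, so \eqref{eq:swapc} in the two directions gives
\[
\|L_{uo}\xi\|^2\lesssim z_{uv}+z_{ov},\qquad\|L_{vo'}\xi\|^2\lesssim z_{uv}+z_{uo'} .
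\]
By \eqref{eq:marginals} for $\hat w^o$, all three functions have squared norm $O(\cE_o)$. The second claim of Lemma~\ref{lem:hub} gives $|\cS'[y_{uov}-y_{uoo'}]|\lesssim\theta\cE_o$. Finally $\sum_o\cE_o=2\cE$ by \eqref{eq:ybound}.
\end{proof}

\subsection{Tensor Products (Reduction to One Factor)}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Write $M=M_0\otimes M'$ as in Lemma~\ref{lem:cases}, with $M'$ on the last $s$ qubits. For each of the at most $n^{r-s}$ choices $U$ of the first $r-s$ coordinates, Theorem~\ref{thm:robust} or Lemma~\ref{lem:rankone} gives a guard $F_U$ of size $O(n^s\rho^{1/4})$ for $M'$ with the weights $e'\mapsto w_{Ue'}$. Let $F:=\{(U,e'):e'\in F_U\}$. The qubits of $U$ lie outside the last $s$ parts, so $\ip{\xi}{M_{Ue'}\xi}=\ip{\xi_U}{M'_{e'}\xi_U}$ for $\xi_U:=(M_0^{1/2})_U\,\xi$. Apply \eqref{eq:guard} for each $U$ to the vector $\xi_U$, and sum over $U$.
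\end{proof}

\section{Proof of Main Theorems}\label{sec:main}

We begin with Theorem~\ref{thm:balanced}, since the proof of Theorem~\ref{thm:main} uses it.

\begin{proof}[Proof of Theorem~\ref{thm:balanced}]
There are $d=O(n^{r-1})$ Pauli strings of weight less than $r$ on $n$ qubits. For a $d\times d$ matrix $G$ indexed by them, let $\Phi(G):=\sum_{\sigma,\sigma'}G_{\sigma\sigma'}\,\sigma\sigma'$. If $G$ is the Gram matrix of vectors $c_\sigma$, then $\Phi(G)=A^*A$ for $A=\sum_\sigma\sigma\otimes c_\sigma$. So the linear map $\Phi$ preserves the PSD order, and by Lemma~\ref{lem:face} each $H_j$ equals $\Phi(G_j)$ for a PSD matrix $G_j$. Apply Fact~\ref{fact:dhs} to the $G_j$, and then apply $\Phi$.

For the lower bound, let $M=I\otimes(|1\rangle\langle1|)^{\otimes(r-1)}$ and take all tuples in $V_1\times\dots\times V_r$, where $|V_i|=\lfloor n/r\rfloor$. For $T\in V_2\times\dots\times V_r$, the basis state with ones exactly on $T$ has positive energy only on the terms $(u,T)$. So a sparsifier keeps a term for each $T$.
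\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Lower bound.} Take all tuples in $V_1\times\dots\times V_r$ with weight one, where $|V_i|=t:=\lfloor n/r\rfloor$. After a change of basis on each qubit, $M=\Lambda\otimes(|1\rangle\langle1|)^{\otimes(r-1)}$ with $\Lambda=\beta|0\rangle\langle0|+\alpha|1\rangle\langle1|$ and $\alpha>\beta\ge0$. Fix an $\eps$-sparsifier and $T\in V_2\times\dots\times V_r$, and let $U$ be the set of $u$ for which $(u,T)$ is kept. The basis states with ones exactly on $V_1\cup T$ and on $U\cup T$ have the same energy in the sparsifier. Therefore
\[
(1-\eps)\,t\alpha\le(1+\eps)\big(t\alpha-(t-|U|)(\alpha-\beta)\big),
\]
and so $t-|U|\le2\eps t\alpha/(\alpha-\beta)$. For $\eps=(\alpha-\beta)/(4\alpha)$ we get $|U|\ge t/2$ for every $T$.

\textbf{Algorithm.} Let $M$ be non-exceptional, and let
\[
m_0:=c_2\,n^r\Big(\frac{\log n}{\eps^2n}\Big)^{1/4}
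\]
for a large constant $c_2$. For all partite weights and all $\rho\in[1/n,1]$ we can compute a guard of size at most $c_1n^r\rho^{1/4}$, for a constant $c_1\ge1$. If $M$ is not balanced, this is Theorem~\ref{thm:general}. If $M$ is balanced, take the tuples with $\ell_Q(e)>\tau$, of which there are at most $rn^{r-1}/\tau=rn^r\rho$. They form a guard by Lemma~\ref{lem:bilinear} with $X=Y=Q$, applied to the face function $e\mapsto A_e\xi$, where $M=A^*A$ as in Lemma~\ref{lem:face}.

While the current weights $w$ have $m>m_0$ nonzero entries, we perform the following round.
\begin{enumerate}
\item Partition the qubits into $V_1,\dots,V_r$ so that at least $m/r^r$ tuples of the support lie in $V_1\times\dots\times V_r$. A random partition achieves this in expectation, and the method of conditional expectations finds such a partition.
\item Let $\rho$ be the largest integer power of $1/16$ with $c_1n^r\rho^{1/4}\le m/(2r^r)$. Since $m_0<m\le n^r$ and $c_2$ is large, $\rho\in[1/n,1]$. Compute a guard $F$ for the restriction of $w$ to $V_1\times\dots\times V_r$.
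\item Replace $w_e$ by $(1+g_e)w_e$ for every $e\in(V_1\times\dots\times V_r)\setminus F$, using fresh signs.
\end{enumerate}

\textbf{Correctness.} The last step acts on at least $m/(2r^r)=\Omega(n)$ tuples of the support, and w.h.p.\ it deletes at least a third of them. So $m$ decreases by a constant factor in each round, and there are $O(\log n)$ rounds. By \eqref{eq:guard}, w.h.p.\ a round that starts with $m$ tuples changes the energy of every state by a factor $1\pm O(\theta)$, where
\[
\theta=\sqrt{\frac{\log n}{\rho n}}\lesssim\sqrt{\frac{\log n}{n}}\Big(\frac{n^r}{m}\Big)^2=\frac{\eps}{c_2^2}\Big(\frac{m_0}{m}\Big)^2 .
\]
The implied constants do not depend on $c_2$. These bounds grow geometrically from round to round, and $m>m_0$ in every round. So for large $c_2$ the relative errors sum to at most $\eps/2$, and the final weights form an $\eps$-sparsifier of size at most $m_0$.

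\textbf{Running time.} A guard is computed from the weights alone, by solving linear programs and computing orthogonal projections in dimension $n^{O(r)}$. For rational weights all of these computations are rational, because $\rho^{1/4}$ is rational. Each round doubles, keeps or deletes each weight. Hence the algorithm runs in polynomial time.
\end{proof}

If $M$ is robust, we can use Theorem~\ref{thm:robust} directly and choose $\rho$ with $\rho^{1/2}$ proportional to $m/n^r$. Then $\theta\lesssim\sqrt{(\log n)/n}\cdot n^r/m$, and the same argument gives size $O(n^{r-1/2}\eps^{-1}\log^{1/2}n)$, as stated in the introduction.

Finally we prove Theorem~\ref{thm:nrd}. The count at the end of the proof is the one used in \cite{bes73} to find double pyramids in $3$-uniform hypergraphs.

\begin{proof}[Proof of Theorem~\ref{thm:nrd}]
Non-redundancy depends only on the range of $M$, so let $M$ be a projector. For a product state, \cite{bbp26} proves $\mathrm{NRD}(M,n)\ge\lfloor n/r\rfloor^r$. If $M$ has rank at least two, the claim follows from Theorem~\ref{thm:balanced}, because a sparsifier of a non-redundant set of terms must keep all of them.

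In the remaining case $M$ has rank one and some qubit, say the first, is entangled with the others. Then $\tr_1M$ has rank two, and we write the projector onto its range as $\Pi=C^*C$ for a face operator $C$. Let $E$ be a non-redundant set. Losing a factor $r^r$, we may assume that it is partite.

We claim that for $u\ne o$ there are at most $(r-1)n^{r-2}$ tuples $T$ with $(u,T),(o,T)\in E$. This number bounds the dimension of the space of scalar face functions of $T$. So if the claim fails, then for one such $T$ the operator $C_T$ is a linear combination of the operators $C_{T'}$ for the other such $T'$. Let $\xi$ be annihilated by all terms of $E$ other than $M_{uT}$. By \eqref{eq:swapc}, $C_{T'}L_{uo}\xi=0$ for all those $T'$, and hence $\Pi_TL_{uo}\xi=0$. But then
\[
M_{uT}\xi=M_{uT}(S_{uo}+2L_{uo})\xi=S_{uo}M_{oT}\xi+2M_{uT}\Pi_TL_{uo}\xi=0,
\]
which contradicts non-redundancy.

Let $d_T$ be the number of $u$ with $(u,T)\in E$. The claim gives $\sum_Td_T^2\le|E|+(r-1)n^r\le rn^r$. By Cauchy--Schwarz, $|E|^2\le n^{r-1}\sum_Td_T^2\le rn^{2r-1}$.
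\end{proof}

\section{Conclusion and Open Problems}

We have determined, for every locality $r$, which qubit interactions can be sparsified to $o(n^r)$ terms, and shown that a polynomial saving is then always available and can be found efficiently.

We have not determined the best exponent. The largest exponent of a non-exceptional interaction lies between $r-1$ and $r-1/4$, and we do not know whether $\wt O(n^2)$ terms suffice for the projector onto the three-qubit GHZ state.

Our identities use that the local dimension is two, and a classification for qudits would need a replacement for them. It would also be interesting to allow rank-one terms that vary from tuple to tuple, assuming only that each is bounded away from the product states.

\end{document}
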